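\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}\newtheorem{proposition}{Proposition}\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\title{Gabor phase retrieval from a uniformly discrete set requires density four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how sparsely the magnitude of the Gabor transform can be sampled if it is still to determine every square integrable function up to a global phase. We prove that no uniformly discrete set of upper Beurling density less than four has this property. No structure or genericity is assumed. Four times the Nyquist rate is the value predicted by counting parameters, whereas the classical complement argument gives only twice the Nyquist rate.
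\end{abstract}

\paragraph{Keywords} Phase retrieval, Gabor transform, Fock space, Beurling density, necessary density conditions, Prony's method

\section{Introduction}

The Gabor transform of $f\in L^2(\R)$ is
\[
\mathcal Gf(x,\xi):=2^{1/4}\int_\R f(t)e^{-\pi(t-x)^2-2\pi it\xi}\,dt .
\]
Write $f\sim g$ if $f$ is a unimodular multiple of $g$. A set $\Lambda\subset\R^2$ \emph{does Gabor phase retrieval} if $|\mathcal Gf|=|\mathcal Gg|$ on $\Lambda$ implies $f\sim g$ for all $f,g\in L^2(\R)$.

When phases are recorded, a uniformly discrete set of upper density below one never determines all signals \cite{Seip,SW}. Our question is what replaces this Nyquist rate when the phases are lost.

\subsection{Overview of the literature on Gabor phase retrieval}

No lattice does Gabor phase retrieval \cite{AW,GL}. Nevertheless, Wellershoff \cite{W} showed that every uniformly discrete set of lower density above one determines a dense set of signals, and asked how the recoverable signals compare with the others. Sets that determine \emph{all} signals exist as well. Grohs, Liehr and Rathmair \cite{GLR} constructed them with any density above twelve, using clusters of nearly coinciding points. De Dios Pont, Greilhuber, Liehr and Taylor \cite{DGLT} recently obtained uniformly discrete ones, of large density.

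Much less is known about necessary conditions. Chen, Lu and Sun \cite{CLS} note that the counting function must have growth exponent at least two. The best general bound that we know of comes from the complement property \cite{BCE}. A uniformly discrete set of upper density below two splits into two parts on which nonzero Fock space functions $A$ and $B$ vanish, and then $|A+B|=|A-B|$ on the set.

In $\C^N$, on the other hand, about $4N$ measurements are necessary \cite{HMW} and generically sufficient \cite{CEHV}. This suggests density four. The topological argument of \cite{HMW} does not pass to the limit, however. The ambiguous pairs of polynomials that it produces may converge to a pair with $f\sim g$.

\subsection{Main results}

We prove the predicted bound for every uniformly discrete set.

\begin{theorem}[Main theorem; cf.~Theorem~\ref{thm:main}]\label{thm:intro}
Let $\Lambda\subset\R^2$ be uniformly discrete with upper Beurling density $D^+(\Lambda)<4$. Then there are $f,g\in L^2(\R)$ with $f\not\sim g$ and $|\mathcal Gf|=|\mathcal Gg|$ on $\Lambda$.
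\end{theorem}

Here is the idea. The functions $A\pm iB$ have equal moduli where $M=A/B$ is real. In a region where $M$ has no poles, being real on $\Lambda$ is a real-linear condition. If $\Lambda$ has density $D$, zeroes of density $D/2$ should then suffice. Alternating such regions with regions where $1/M$ has no poles gives both $A$ and $B$ zeroes of mean density $D/4$.

The linear problem can be degenerate, though, and then it needs more zeroes than this count predicts. Most of the paper is devoted to exchanging the surplus zeroes for poles, each of which satisfies four real conditions through its residue and its position. This is possible because, on average over all modulations, the boundary values of solutions on a line are constrained only along the orbits of a countable group. On these orbits the nonlinear problem is solved by Prony's method.

\subsection{Some preliminaries on the Fock space}

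The Bargmann transform $\mathcal B$ maps $L^2(\R)$ unitarily onto the Fock space of entire functions with $\int|F|^2e^{-\pi|z|^2}<\infty$. Moreover, $|\mathcal Gf(x,-y)|=|\mathcal Bf(z)|e^{-\pi|z|^2/2}$ for $z=x+iy$; see \cite[Section~3.4]{Gr}. It therefore suffices to find entire functions $F\not\sim G$ that are $O(e^{\tau|z|^2})$ for some $\tau<\pi/2$ and have equal moduli on the reflected set.

\subsection{Auxiliary results}

The first tool is a consequence of the restricted invertibility theorem in the form of \cite{SS}, applied to an orthogonal projection $P_V$. It holds over $\R$ and over $\C$.

\begin{theorem}\label{thm:RI}
For every $\eps>0$ there is $\beta\in(0,1)$ with the following property. For each subspace $V\subset\C^N$ there is a set $\Sigma$ of at least $\dim V-\eps N-1$ coordinates such that $\|P_Vv\|\ge\beta\|v\|$ for all $v$ supported on $\Sigma$.
\end{theorem}

Equivalently, every $v\in\C^\Sigma$ extends to an element of $V$ of norm at most $\|v\|/\beta$. It follows that $\|y|_{\Sigma^c}\|\ge\beta\|y\|/2$ for all $y\in V^\perp$.

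The second tool is the standard diagonal estimate for weighted Bergman kernels; see, e.g., \cite{MMO}.

\begin{theorem}\label{thm:peak}
Let $0<c_0\le\Delta\varphi\le c_1$. There are entire functions $p_\zeta$, depending continuously on $\zeta\in\C$, with $p_\zeta(\zeta)=1$ and
\[
|p_\zeta(z)|\le Ke^{\varphi(z)-\varphi(\zeta)-c_0|z-\zeta|^2/8},\qquad K=K(c_0,c_1).
\]
\end{theorem}

(Take the normalised kernel for $\varphi-c_0|z|^2/8$ and multiply by $e^{c_0\bar\zeta(z-\zeta)/4}$.)

Thirdly, by \cite{CFW}, the orbit relation of a countable amenable group acting on $\R$ by isometries is, up to a null set, an increasing union of measurable equivalence relations with finite classes.

Finally, we use von Neumann dimension in an elementary form. Let $T$ be a bounded random operator between $L^2$-spaces over the plane, a union of lines, or a point set. Suppose that $T$ is covariant, up to unimodular factors, under a group of measure preserving translations, and let $\mathbf 1$ be the cut-off to a fundamental domain. Fubini's theorem gives
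\begin{equation}\label{eq:MT}
\E\|\mathbf 1T\|_\HS^2=\E\|T\mathbf 1\|_\HS^2 .
\end{equation}
By polar decomposition, the \emph{density} $\E\tr(\mathbf 1P_V)$ of a covariant subspace $V$ is therefore preserved by covariant isomorphisms and obeys the rank--nullity formula.

\subsection{Notation and terminology}

We write $z=x+iy$. A set is \emph{uniformly discrete} if its points have a positive minimal distance. Its \emph{upper Beurling density} is $D^+(\Lambda):=\limsup_{r\to\infty}r^{-2}\sup_Q|\Lambda\cap Q|$, where $Q$ runs over the squares of side $r$. Squares are closed and parallel to the axes.

We fix a uniformly discrete set $\Lambda_0\subset\C$ and put $D:=D^+(\Lambda_0)$. The letter $C$ denotes constants depending only on $\Lambda_0$. Function spaces are regarded as real Hilbert spaces unless they are called complex.

A \emph{configuration} is a pair $\omega=(\Lambda,\chi)$, where $\Lambda$ is a local limit of translates of $\Lambda_0$ and $\chi$ is a unimodular function on $\Lambda$. Configurations form a compact metrisable space. A probability measure on it is \emph{invariant} if it is preserved by translations and by the modulations $\chi\mapsto e^{i(\xi x+\vartheta)}\chi$. Ergodicity refers to the group generated by these maps. Under an invariant measure, $\Lambda$ has intensity at most $D$.

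\section{Main results}

Until Section~\ref{sec:main}, $\Pb$ is a fixed ergodic invariant measure.

\subsection{Entire functions that are real on a random set}

For $s>0$, let $N_s(\omega)$ be the space of entire $f$ such that $\chi f$ is real on $\Lambda$ and
\[
\|f\|_s^2:=\int_\C|f|^2e^{-sy^2}<\infty .
\]
Let $U_s(\omega)\subset L^2(\R)$ be the closure of the restrictions to $\R$ of $\bigcup_{s'<s}N_{s'}(\omega)$. Denote the projection onto $U_s(\omega)$ by $\Pi_s$.

Let $\Gamma$ be the countable group generated by $1$ and $\Re\Lambda$. For a character $\alpha\in\widehat\Gamma$, put $\alpha\omega:=(\Lambda,\alpha(\Re\,\cdot)\chi)$. The characters $\alpha_\xi(\gamma)=e^{i\xi\gamma}$, $\xi\in\R$, equidistribute in $\widehat\Gamma$. Hence $\alpha\omega$ has law $\Pb$ when $\alpha$ is drawn from Haar measure. Moreover, $U_s(\omega)=e^{i\xi x}U_s(\alpha_\xi\omega)$.

Let $\mathcal U_s$ be the space of $f\in L^2(\widehat\Gamma;L^2(\R))$ with $f_\alpha\in U_s(\alpha\omega)$ for a.e.\ $\alpha$. Expand $f_\alpha=\sum_\gamma f^\gamma\overline{\alpha(\gamma)}$. For $t\notin\Gamma/2$, define a vector $f[t]$ on the \emph{orbit} $O_t:=\pm t+\Gamma$ by
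\begin{equation}\label{eq:fibre}
f[t](t+\gamma):=f^\gamma(t+\gamma),\qquad f[t](-t+\gamma):=\overline{f^\gamma(-t+\gamma)} .
\end{equation}
The map $f\mapsto(f[t])_{t>0}$ is a real-linear isometry onto $\int^\oplus_{t>0}\ell^2(O_t)\,dt$.

\begin{lemma}\label{lem:fibre}
There are closed complex subspaces $U_s[t]\subset\ell^2(O_t)$, with projections $\Pi_s[t]$, such that $\mathcal U_s$ corresponds to $\int^\oplus_{t>0}U_s[t]\,dt$. They satisfy $U_s[t+\gamma]=U_s[t]$ and $U_s[-t]=\overline{U_s[t]}$. The number $r(s):=\E\|\Pi_s[x]\delta_x\|^2$ is the same for a.e.\ $x$, and
\begin{equation}\label{eq:r}
\E\big(\|\Pi_sg\|^2+\|\Pi_s(ig)\|^2\big)=2r(s)\|g\|^2,\qquad g\in L^2(\R).
\end{equation}
\end{lemma}

\begin{proof}
The space $\mathcal U_s$ is invariant under $f_\alpha\mapsto e^{i\xi x}f_{\alpha\alpha_\xi}$, which multiplies $f[t]$ by $e^{i\xi t}$. The real span of these exponentials is weak$^*$ dense in the complex space $L^\infty(0,\infty)$. This gives the direct integral, and we define $U_s[-t]$ by conjugation.

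The space $\mathcal U_s$ is also invariant under multiplication by $2\Re\alpha(\gamma)$, which replaces $f[t]$ by $f[t-\gamma]+f[t+\gamma]$. Localising in $t$ gives $U_s[t+\gamma]=U_s[t]$.

For the constant sections $g$ and $ig$, the fibre vectors are $g(t)\delta_t+\overline{g(-t)}\delta_{-t}$ and $ig(t)\delta_t-i\overline{g(-t)}\delta_{-t}$. The cross terms cancel. So the left-hand side of \eqref{eq:r} equals $2\int\E\|\Pi_s[x]\delta_x\|^2|g(x)|^2dx$. It is invariant under translations of $g$, which completes the proof.
\end{proof}

Translating $\omega$ by an integer translates the spaces $U_s[t]$. The function $r$ is non-decreasing, with values in $[0,1]$. The density of the set enters only through the following inequality.

\begin{proposition}\label{prop:rank}
We have $\int_0^\infty(1-r(s))\,ds\le\pi D$.
\end{proposition}

\begin{proof}
Let $d(s)$ be the density of $N_s$ per unit area. That is, $d(s)=\E\sum_n|f_n(0)|^2$ for an orthonormal basis $(f_n)$ of $N_s$. Vertical translations act covariantly when combined with multiplication by an exponential, which only modulates $\chi$. The space of all entire $f$ with $\|f\|_s<\infty$ has real density $s/\pi$. By rank--nullity, $s/\pi-D\le d(s)\le s/\pi$. By Riemann sums, it is thus enough to prove
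\begin{equation}\label{eq:incr}
d(s')-d(s)\le(s'-s)r(s'')/\pi,\qquad s<s'<s''.
\end{equation}

Let $h$ be large and let $p$ be the piecewise linear interpolant of $y^2$ on $h\Z$. Put $\phi(y):=sy^2+(s'-s)p(y)$ and $\sigma:=(s'-s)h/2$. Then $\phi-s'y^2$ is $h$-periodic, and $\phi(y)=sy^2+2\sigma|y|$ for $|y|\le h$. The norm
\[
\|f\|_*^2:=\int_\C|f|^2e^{-\phi}+\sum_{j\in\Z}e^{-\phi(jh)}\int_\R|f(x+ijh)|^2dx
\]
is covariant under translations by $\R+ih\Z$ and is equivalent to $\|f\|_{s'}$. For a $\|\cdot\|_*$-orthonormal basis $(f_n)$ of $N_{s'}$, we therefore have
\begin{equation}\label{eq:three}
h\,d(s')=\E\sum_n\int_0^1|f_n(x)|^2dx+\E\sum_n\int_0^1\!\!\int_{-h/2}^{h/2}|f_n|^2e^{-\phi}\,dy\,dx .
\end{equation}
In terms of the Fourier transform of $f|_\R$, we have $\|f\|_*^2=\frac1{2\pi}\int|\hat f|^2w$, where
\[
w(\xi)\ge1+\int_{-h}^he^{-2\xi y-\phi(y)}dy .
\]
In particular, $\int d\xi/w\le2\sigma+O(1)$.

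The restriction map $N_{s'}\to L^2(\R)$ has the form $\Pi_{s''}w(-i\partial)^{-1/2}T$ with an isometry $T$. By \eqref{eq:MT} and \eqref{eq:r}, the first term of \eqref{eq:three} is at most
\[
\E\|\Pi_{s''}w(-i\partial)^{-1/2}\mathbf 1_{[0,1]}\|_\HS^2=\frac{r(s'')}\pi\int\frac{d\xi}w\le\frac{r(s'')(s'-s)h}\pi+O(1).
\]

Fix $Y\ge1$ and put $v(\xi):=\int_{-Y}^Ye^{-2\xi y-\phi}dy$. Comparison with the space of all entire functions bounds the part $|y|\le Y$ of the second term by $\frac1\pi\int v/w$. For $|\xi|<\sigma$, we have $v/w\le\min\{1,(\sigma-|\xi|)^{-1}\}$. For $|\xi|\ge\sigma$, we have $v/w=O_Y(e^{\sigma-|\xi|})$. So this part is $O_Y(\log h)$.

Within distance $Y$ of any remaining height, $\phi$ equals $sy^2$ plus an affine function. The expected integrand there is thus at most $d_Y(s)$, which is defined like $d(s)$ but with holomorphy, reality and the norm all restricted to $|y|<Y$. By normal families, $d_Y(s)\downarrow d(s)$ as $Y\to\infty$. Dividing \eqref{eq:three} by $h$, and letting first $h$ and then $Y$ tend to infinity, proves \eqref{eq:incr}.
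\end{proof}

Next we show that the constraints defining $U_s[t]$ never involve only finitely many points.

\begin{lemma}\label{lem:norel}
If $r(s)>0$, then almost surely, for a.e.\ $t$, no nonzero finitely supported vector is orthogonal to $U_s[t]$.
\end{lemma}

\begin{proof}
Choose a countable dense family in $\mathcal U_s$ consisting of bounded sections of the spaces $N_{s'}(\alpha\omega)$, $s'<s$. Their components $f^\gamma$ are entire, and their fibre vectors span $U_s[t]$ for a.e.\ $t$.

Call a finite set $P\subset\{\pm1\}\times\Gamma$ \emph{dependent at $t$} if a nonzero vector supported on $\{\sigma t+\gamma:(\sigma,\gamma)\in P\}$ is orthogonal to $U_s[t]$. By \eqref{eq:fibre}, this is the simultaneous vanishing of countably many minors that are real-analytic in $t$. So it holds either for a.e.\ $t\in\R$ or for almost no $t$.

Suppose that, with positive probability, a dependent $P$ exists. Take $P$ minimal, so that for a.e.\ $t$ all coefficients in the relation are nonzero. Replacing $t$ by $-t$, we may assume that the sign $+1$ occurs in $P$. For some integer $w$, with positive probability, all $\gamma$ in $P$ satisfy $|\gamma|\le w$. By Poincar\'e recurrence, almost surely on this event there is a second such set with $|\gamma-n|\le w$, for some integer $n>2w$.

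Fix a typical orbit. Suppose that $u\in U_s[t]$ vanishes on $[n-T,n+2w]$, where $T\ge0$. Any point $x>n+2w$ of the orbit is the rightmost point with sign $+1$ of one of the relations centred at $n$. The other points with sign $+1$ lie in $[x-2w,x-\delta]$, for a fixed $\delta>0$. Those with sign $-1$ lie within $2w$ of $2n-x$. By induction in steps of length $\delta$, the vector $u$ vanishes up to $n+T-2w$. The same argument extends the vanishing to the left, using the centre $0$. Alternating between the two centres shows that $u=0$ whenever $u$ vanishes on $I:=[-2w,n+2w]$.

Polar decomposition now gives isometries $U_s[t]\to\ell^2(O_t\cap I)$ that depend only on the orbit, up to conjugation. Since the maps $x\mapsto\pm x+\gamma$ preserve Lebesgue measure, Fubini's theorem yields $\int_\R\|\Pi_s[x]\delta_x\|^2dx\le|I|$. A non-negative stationary function can be integrable only where it vanishes identically. Hence $U_s(\omega)=0$ with positive probability. This event is invariant, so it has probability one, which contradicts $r(s)>0$.
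\end{proof}

\subsection{Prony's method on a finite part of an orbit}

Fix an integer $J\ge2$ and put $k:=4J^6+1$. Indices $m$ range over $-J<m\le J$, and $\langle m\rangle:=\max\{m,1-m\}$ is the \emph{level} of $m$. There are two indices of each level $1,\dots,J$.

Let $c>0$ and $N\ge J^3$. We call a flag $V_1\subset\dots\subset V_J\subset\C^N$ of complex subspaces \emph{$c$-connected} if there is a set $G$ of at least $(1-J^{-3})N$ coordinates such that $\|P_{V_1}v\|\ge c\|v\|$ for every $v$ that is supported on at most $k$ points of $G$.

\begin{lemma}\label{lem:prony}
There is $K=K(J,c)$ such that the following holds for every $c$-connected flag. To each coordinate $p$ one can attach at most $2J$ nodes $q\in\C$, with $K^{-1}\le|q|\le K$, and amplitudes $c_{p,q}$. Each node is called either \emph{movable} or \emph{fixed}.
\begin{enumerate}
\item[(a)] The total number of nodes is at most $\sum_i\codim V_i+CN$.
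\item[(b)] The vectors $w_m(p):=\sum_qc_{p,q}q^m$ satisfy $w_m\in V_{\langle m\rangle}$. Moreover, $\sum|c_{p,q}|^2\le KN$, and $|c_{p,q}|\ge K^{-1}$ at movable nodes.
\item[(c)] Every $(z_m)\in(\C^N)^{2J}$ can be written as
\[
z_m(p)=u_m(p)+\sum_q(a_{p,q}+mb_{p,q})q^m,\qquad u_m\in V_{\langle m\rangle},
\]
with $b_{p,q}=0$ at fixed nodes. The map $z\mapsto(u,a,b)$ is linear and of norm at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eps_1:=J^{-3}$ and $P_i:=P_{V_i}$. We construct sets $\Sigma_1^0\subset\dots\subset\Sigma_J^0\subset G$ successively. To obtain $\Sigma_i^0$, apply Theorem~\ref{thm:RI} to the vectors of $V_i$ that vanish on $\Sigma_{i-1}^0$, and add the resulting coordinates that lie in $G$. Then $|\Sigma_i^0|\ge\dim V_i-3\eps_1N$, and $\|P_iv\|\ge\beta\|v\|$ for $v$ supported on $\Sigma_i^0$, with $\beta=\beta(J)$.

Let $R$ contain each coordinate independently with probability $\eps_1$, and put $\Sigma_i:=\Sigma_i^0\setminus R$. Let $Q_i$ be the projection onto the vectors of $V_i$ that vanish on $\Sigma_i$. For $p\in G\setminus\Sigma_i^0$, write $P_i\delta_p=P_ig+e$, with $g$ supported on $\Sigma_i^0$ and $e\perp P_i\C^{\Sigma_i^0}$. Then
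\[
\|Q_i\delta_p\|^2=\dist(P_i\delta_p,P_i\C^{\Sigma_i})^2\ge\|e\|^2+\beta^2\|g|_R\|^2 .
\]
Let $g'$ be $g$ with its $k-1$ largest entries removed. Connectedness gives $c\le\|e\|+\|g'\|$.

We claim that $\|g|_R\|^2\ge\|g'\|^2/(k-1)$ with probability at least $1-\eps_1$. If the $k-1$ largest entries all have squared modulus at least $\|g'\|^2/(k-1)$, it suffices that $R$ meets one of them. Otherwise, $\|g'|_R\|^2$ has mean $\eps_1\|g'\|^2$ and variance at most $\eps_1\|g'\|^4/(k-1)$, and Chebyshev's inequality applies.

We can thus fix $R$ with $|R|\le C\eps_1N$ so that, apart from $CJ\eps_1N$ \emph{exceptional} coordinates,
\begin{equation}\label{eq:source}
\|Q_i\delta_p\|\ge\beta c/\sqrt{2k}\qquad\text{whenever }p\notin\Sigma_i .
\end{equation}
The \emph{class} of $p$ is the number $j(p)$ of indices $i$ with $p\notin\Sigma_i$. Thus $p\in\Sigma_i$ exactly when $j(p)<i$. Coordinates of class zero that are not exceptional get no nodes.

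We now define the $w_m$ level by level. At level $i$, every non-exceptional $p\in\Sigma_i$ already has its nodes and amplitudes, and these prescribe $w_m(p)$. For each of the two indices of level $i$, extend the prescribed values to a vector in $V_i$ of controlled norm. Then add $Q_i$ applied to a new, independent standard complex Gaussian vector. This defines $w_m$.

Let $p$ be non-exceptional of class $i$. By \eqref{eq:source} and successive conditioning, $(w_m(p))_{\langle m\rangle\le i}\in\C^{2i}$ has a probability density bounded in terms of $J$ and $c$. Its second moment, averaged over $p$, is bounded in the same way. By Prony's classical theorem, almost every vector in $\C^{2i}$ has the form $(\sum_{l=1}^ic_lq_l^m)_{\langle m\rangle\le i}$, with $c_l\ne0$ and distinct $q_l\ne0$. Hence there is a compact set of such parameters, depending only on $J$ and $c$, that serves all but an expected number $\eps_1N$ of these coordinates. They receive the corresponding $i$ nodes, which are movable. The others become exceptional. This closes the induction.

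Fix a realisation in which the number of exceptional coordinates and $\sum\|w_m\|^2$ are at most four times their expectations. Exceptional coordinates receive the $2J$-th roots of unity as fixed nodes. These represent arbitrary values $(w_m(p))_m$, so (b) holds. The number of nodes is at most $\sum_pj(p)+CJ^2\eps_1N$, and $\sum_pj(p)=\sum_i(N-|\Sigma_i|)$. This gives (a).

For (c), proceed in the same order. At level $i$, choose $u_m\in V_i$ to satisfy the equations at the non-exceptional points of $\Sigma_i$. Then solve the $2i$ equations of level at most $i$ at each non-exceptional point of class $i$. These form a confluent Vandermonde system with parameters in a fixed compact set. Treat the exceptional coordinates last.
\end{proof}

A \emph{tower} is a family of disjoint half-open intervals $I_p=\sigma_pT+\gamma_p$, $1\le p\le N$. Here $T\subset(0,\infty)$ is an interval of length $\theta$, $\sigma_p=\pm1$ and $\gamma_p\in\Gamma$. For $u\in\C^N$, let $\tilde u_p$ be $u_p$ if $\sigma_p=1$ and $\bar u_p$ otherwise, and put
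\[
f_\alpha[u]:=\theta^{-1/2}\sum_p\tilde u_p\,\overline{\alpha(\gamma_p)}\,\mathbf 1_{I_p}.
\]

\begin{lemma}\label{lem:tower}
Let $s_1<\dots<s_J$ with $r(s_1)>0$. There is $c>0$ such that, for every $\eta>0$, there are an integer $\ell$, a length $\theta$ and a measurable rule with the following properties. The rule assigns to $\omega$ disjoint towers in $(0,\ell)$, each carrying a $c$-connected flag, and:
\begin{enumerate}
\item[(a)] the part of $(0,\ell)$ not covered by towers has expected length at most $C\ell/J$;
\item[(b)] $\E\sum_{\mathrm{towers}}\theta\codim V_i\le(1-r(s_i)+1/J)\ell$;
\item[(c)] $\int_{\widehat\Gamma}\dist(f_\alpha[u],U_{s_i}(\alpha\omega))^2d\alpha\le\eta\|u\|^2$ for all $u\in V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_k(x)$ be the infimum of $\|\Pi_{s_1}[x]v\|$ over unit vectors $v$ with at most $k$ nonzero entries and $|v(x)|\ge k^{-1/2}$. A weak limit of such vectors is nonzero and finitely supported. So $c_k>0$ a.e., by Lemma~\ref{lem:norel}. Choose $c$ such that $\{x\in(0,1):c_k(x)<2c\}$ has expected measure at most $J^{-4}$.

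For a tower and $t\in T$, let $G_i(t)$ be the compression of $\Pi_{s_i}[t]$ to the points $\sigma_pt+\gamma_p$. Let $G_i$ be its average over $T$. Then $0\le G_1\le\dots\le G_J\le1$. By Lemma~\ref{lem:fibre}, the integral in (c) equals $\langle(1-G_i)u,u\rangle$.

The trace of $G_i(t)-G_i(t)^2$ is the sum of the squared moduli of those entries of $\Pi_{s_i}[t]$ that join the chosen points to the rest of the orbit. Take $\ell$ large. Then take a sufficiently large finite subrelation of the orbit relation on $(0,\ell)$, as provided by \cite{CFW}. By stationarity and dominated convergence, on most of $(0,\ell)$ its classes are large and these traces are an arbitrarily small fraction of the class size.

Split a transversal of the classes according to the labels $(\sigma_p,\gamma_p)$. Approximate finitely many of the pieces by compact subsets, and cover these by dyadic intervals of a small length $\theta$. By Lebesgue's differentiation theorem, we obtain disjoint towers with $N\ge J^3$ on which $\tr(G_i-G_i^2)/N$ is as small as we like. They cover all but an arbitrarily small expected fraction of $(0,\ell)$. All these choices can be made from countable lists, and hence measurably.

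Put $V_{J+1}:=\C^N$. Going downwards, let $V_i$ be the spectral subspace for $[1-\eta,1]$ of the compression of $G_i$ to $V_{i+1}$. Then (c) holds. Since $G_i\le G_{i+1}$, downward induction shows that $\|P_{V_i}-G_i\|_\HS^2/N\to0$ as the normalised traces above tend to zero. Taking traces and using the definition of $r$ gives (b).

Call $p$ \emph{poor} if $c_k<2c$ on more than half of $I_p$, or if $\|(P_{V_1}-G_1)\delta_p\|>c^2/k$. The poor intervals have expected total length at most $3J^{-4}\ell$. Let $v$ be a unit vector supported on at most $k$ coordinates, none of them poor. One of its entries has modulus at least $k^{-1/2}$. Hence $\langle G_1v,v\rangle\ge2c^2$ and $\|P_{V_1}v\|^2\ge c^2$. Discard the towers with more than $J^{-3}N$ poor coordinates. By Markov's inequality, (a) holds.
\end{proof}

\subsection{Solving the problem on a large square}

Fix a small $\eps>0$. Let $Q$ be a square of side $L$ and let $\psi$ be a continuous real function on $Q$. A \emph{solver} for $(Q,\psi,\omega)$ consists of a set $\Lambda_Q\subset\Lambda$ in the interior of the concentric square $(1-\eps)Q$, and of functions $M_a$, $a\in[-1,1]^{\Lambda_Q}$, meromorphic near $Q$. On a fixed neighbourhood of $\partial Q\cup\Lambda_Q$, these functions must be holomorphic in $z$ and continuous in $(a,z)$. They must also satisfy
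\begin{equation}\label{eq:solver}
|M_a|<L^4e^\psi\ \text{ on }\partial Q\cup\Lambda_Q,\qquad
\big|e^{-\psi}\Im(\chi M_a)-a\big|<\tfrac12\ \text{ on }\Lambda_Q .
\end{equation}
Its \emph{cost} is the largest number of poles of an $M_a$ in $Q$, counted with multiplicity, plus $|(\Lambda\cap Q)\setminus\Lambda_Q|$. Let $\cost(Q,\psi,\omega)$ be the least cost of a solver. It is at most $|\Lambda\cap Q|$. It is upper semicontinuous in $\omega$, because the inequalities \eqref{eq:solver} are strict.

\begin{proposition}\label{prop:block}
There is $\mu\in(0,\pi D+2\eps]$ such that, for $\psi=\mu y^2/2+\beta y+\beta'$,
\[
\limsup_{L\to\infty}L^{-2}\,\E\cost(Q,\psi,\omega)\le\frac{\pi D-\mu}{4\pi}+C\eps .
\]
The expectation does not depend on $\beta$, $\beta'$ or the position of $Q$.
\end{proposition}

\begin{proof}
The last assertion follows from invariance, since multiplication by $e^{-i\beta z}$ only modulates $\chi$. Put $s_0:=\inf\{s:r(s)>0\}$, $s_i:=s_0+i\eps$ and $\mu:=s_0+2\eps$. By Proposition~\ref{prop:rank},
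\begin{equation}\label{eq:sum}
\eps\sum_{i\ge1}(1-r(s_i))\le\pi D-\mu+2\eps .
\end{equation}

The parameters are chosen in the following order. First comes $J=J(\eps)$, specified in Step~1. Lemma~\ref{lem:tower} then gives $c$. From now on, $K$ denotes constants depending only on $\Lambda_0$, $\eps$, $J$ and $c$. Next we choose a small $\eta$ and obtain $\ell$ and $\theta$. Then $h$ is taken large, such that
\[
\kappa:=\eps h/2,\qquad W:=J\kappa,\qquad n:=\kappa\theta/2\pi\in2\Z .
\]
Finally, $L$ is large. We write $o(1)$ for quantities that tend to zero as first $L$ and then $h$ tend to infinity.

\emph{Step 1: jumps and poles.} Take horizontal lines $y=y_j$, spaced $h$ apart, that keep distance at least one from the horizontal sides of $Q$. We use the \emph{inner} lines, which meet $Q$, and one further line on each side. The total length $\mathcal L$ of the inner lines inside $Q$ satisfies $\kappa\mathcal L=(1+o(1))\eps L^2/2$. Let $\Lambda'$ consist of the points of $\Lambda$ that lie between the lines and at distance at least $\eps h$ from all of them. Put
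\[
g_j(z):=\exp\big(\psi(y_j)-i\psi'(y_j)(z-iy_j)\big).
\]
Values on the $j$-th line are always divided by $g_j$. Accordingly, the configuration seen from this line is $(\Lambda,\chi g_j/|g_j|)$, translated by $-iy_j$. It has law $\Pb$.

Let $\mathcal S$ be the space of functions that belong to the Hardy space $H^2$ of each strip between consecutive lines, and whose product with $\chi$ is real on $\Lambda'$. We regard $\mathcal S$ as a closed subspace of the Hilbert space of all one-sided boundary values. Let $\mathbf K\colon\mathcal S\to\mathcal H:=\bigoplus L^2(\R)$ record the jumps across the inner lines. Then $\|\mathbf K\|\le2$.

For $\lambda\in\Lambda$, the entire function
\[
e^{-C(z-\lambda)^2}\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}\Big(1-\frac{(z-\lambda)^4}{(\lambda'-\lambda)^4}\Big)
\]
equals one at $\lambda$ and vanishes on the rest of $\Lambda$. For suitable constants, it is bounded by $\exp(C(\Im(z-\lambda))^2-(\Re(z-\lambda))^2)$. So values in $\ell^2(\Lambda')$, measured relative to $e^\psi$, can be interpolated in the strips by a linear operator of norm at most $e^{Ch^2}$.

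A function on a line with spectrum in $[W,\infty)$ extends to the strip above it. One with spectrum in $(-\infty,-W]$ extends to the strip below. The extension is smaller by a factor $O(e^{-\eps Wh/2})$ on $\Lambda'$ and on the next line. Choose $J$ so large that $\eps Wh/2\ge2Ch^2$. Correcting the extension by interpolation, we find:
\begin{quote}
$(*)$ On functions with spectrum outside $(-W,W)$, the operator $\mathbf K$ has a bounded linear right inverse, up to an error of operator norm $o(1)$.
\end{quote}

Put $\Theta^\pm(z):=e^{\pm iWz}/(2\pi iz)$ and $\Theta:=\Theta^+-\Theta^-=\sin(Wz)/(\pi z)$. The \emph{pole terms} at $\zeta$ on an inner line are
\[
W^{-1/2}\Theta(x-\zeta)\quad\text{and}\quad W^{-3/2}\Theta'(x-\zeta).
\]
We only use points with $|\Im\zeta|\le K/W$, and at most $K$ of them per interval of length $1/W$. By Bernstein's inequality, the synthesis operators of the functions $W^{-l-1/2}\Theta^{(l)}(\cdot-\zeta)$ then have norm at most $K$, for all $l\ge0$.

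Let $\rho\in\mathcal H$ be an $\ell^2$-combination of pole terms and let $u\in\mathcal S$. For each term of $\rho$ on the $j$-th line, replace $\Theta$ by $\Theta^\pm$ and $x$ by $z-iy_j$, multiply by $g_j$, and add the result to $u$ in the strip above or below, respectively. Restore the reality condition on $\Lambda'$ by interpolation. The resulting function $M$ has jumps
\begin{equation}\label{eq:jump}
\mathbf Ku+\rho+(\text{a remainder}).
\end{equation}
As in $(*)$, the remainder is linear in the coefficients of $\rho$, with operator norm $o(1)$. If all jumps vanish, then $M$ is meromorphic, with poles only at the points $\zeta+iy_j$.

\emph{Step 2: test functions.} Divide the inner lines inside $Q$ into segments of length $\ell$, staying at distance at least one from $\partial Q$. Let $\omega''$ be the configuration seen from the left end of a segment. Draw $\alpha$ from Haar measure and put $\omega':=\alpha^{-1}\omega''$. Then $\omega'$ has law $\Pb$, and $\alpha$ is Haar distributed given $\omega'$. Apply Lemma~\ref{lem:tower} to $\omega'$, and Lemma~\ref{lem:prony} to each resulting flag.

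Let $\Xi:=\{-2\pi l/\theta:1\le l\le n\}\subset[-\kappa,0)$. For a tower, $\xi\in\Xi$ and $w\in(\C^N)^{2J}$, define
\[
\mathcal E_\xi w:=\sum_me^{i(\xi+m\kappa)x}f_{\alpha\alpha_{\xi+m\kappa}}[w_m]
=\theta^{-1/2}\sum_{m,p}\tilde w_m(p)\overline{\alpha(\gamma_p)}e^{i(\xi+m\kappa)(x-\gamma_p)}\mathbf 1_{I_p}.
\]
These maps are isometries with orthogonal ranges. Together, over all towers and all $\xi$, they form one isometry $\mathcal E$ into $\mathcal H$. We approximate $\mathcal E_\xi w$ in two situations.

Suppose first that $w_m\in V_{\langle m\rangle}$ for all $m$, with $w$ independent of $\alpha$ given $\omega'$. Consider $m\ge1$, and put $i=m$ and $\xi':=\xi+m\kappa\ge(i-1)\kappa$. By Lemma~\ref{lem:tower}(c), we can approximate $f_{\alpha\alpha_{\xi'}}[w_m]$ by some $f\in N_{s_i}(\alpha_{\xi'}\omega'')$ with $\|f\|_{s_i}\le A\|w_m\|$. The mean square error over $\alpha$ is at most $2\eta\|w_m\|^2$ when $A$ is large. Neither this error nor $A$ depends on $\xi'$ or $h$, by invariance of Haar measure.

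The function $e^{i\xi'z}f(z)$, multiplied by $g_j$ in the coordinates of the line, satisfies the reality condition in the strip above. Its norm on the next line is at most a constant times
\[
A\|w_m\|\,e^{-\xi'h+(s_i-\mu)h^2/2}\le A\|w_m\|\,e^{-\eps h^2/2}.
\]
For $m\le0$, we have $\xi'\le-(\langle m\rangle-1)\kappa$, and the same holds in the strip below.

Now place the terms of $\mathcal E_\xi w$ with $m\ge1$ on the upper side of the line, and minus the other terms on the lower side. Project these boundary data orthogonally onto $\mathcal S$. This defines a bounded linear map $w\mapsto u$ with
\begin{equation}\label{eq:kernel}
\E\big[\|\mathbf Ku-\mathcal E_\xi w\|^2\,\big|\,\omega'\big]\le(K\eta+o(1))\|w\|^2 .
\end{equation}
The term $o(1)$ depends on the tower, but it is bounded. So it remains $o(1)$ after averaging over towers.

Secondly, let $q$ be a node at $p$, and choose $\zeta_q$ with $e^{-i\kappa\zeta_q}=\tilde q$. Here the tilde again denotes conjugation if $\sigma_p=-1$. For $-\kappa<\xi<0$, Poisson's formula gives
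\begin{equation}\label{eq:poisson}
\frac{2\pi}\kappa\sum_{\zeta\in\gamma_p+\zeta_q+2\pi\Z/\kappa}e^{i\xi(\zeta-\gamma_p)}\Theta(x-\zeta)=\sum_m\tilde q^{\,m}e^{i(\xi+m\kappa)(x-\gamma_p)} .
\end{equation}
Keep only the $n$ points $\zeta$ with $\Re\zeta\in I_p$, and call them \emph{poles}. They are movable or fixed according to the node. The truncated sum equals $\mathbf 1_{I_p}$ times the right-hand side, up to an $L^2$-error $o(\sqrt\theta)$. Indeed, both Fourier transforms concentrate at scale $1/\theta\ll\kappa$ around the frequencies $\xi+m\kappa$, and they agree asymptotically there. This is uniform for $\xi/\kappa$ in compact subsets of $(-1,0)$.

Differentiating \eqref{eq:poisson} in $x$ produces the factors $m\tilde q^{\,m}$. So $\mathcal E_\xi$ of the second summand in Lemma~\ref{lem:prony}(c) is approximated by pole terms. The coefficients depend boundedly on the data, jointly for all $\xi$, because the $n$ exponentials $e^{i\xi\zeta}$, $\xi\in\Xi$, are orthogonal on the $n$ poles of a node.

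Let $\mathbf T$ be the operator consisting of $\mathbf K$, the first pole term at every pole, and the second pole term at every movable pole. Let $\mathcal N:=2W\mathcal L/\pi=(1+o(1))J\eps L^2/\pi$. Lemma~\ref{lem:prony}(c), \eqref{eq:kernel} and \eqref{eq:poisson} yield a linear map $X$ with
\begin{equation}\label{eq:HS}
\|X\|\le K,\qquad\E\|\mathbf TX-\mathcal E\|_\HS^2\le(K\eta+o(1))\mathcal N .
\end{equation}

Now apply both approximations to the vector $w$ of Lemma~\ref{lem:prony}(b), with $\xi=-\kappa/2$. Multiply by $\sqrt\theta$ and by an independent random sign for each tower, and add up. The signs make the errors uncorrelated. We obtain $u_0\in\mathcal S$ and $\rho_0=\sum_\zeta\rho_\zeta W^{-1/2}\Theta(\cdot-\zeta)$ such that
\begin{equation}\label{eq:approx}
\|u_0\|^2+\sum|\rho_\zeta|^2\le K\mathcal L,\qquad
\E\|\mathbf Ku_0+\rho_0\|^2\le(K\eta+o(1))\mathcal L .
\end{equation}
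Moreover, $|\rho_\zeta|\ge\kappa^{-1/2}/K$ at movable poles. By Lemmas~\ref{lem:prony}(a) and~\ref{lem:tower}(b) and by \eqref{eq:sum}, the expected number of poles is at most
\begin{equation}\label{eq:count}
\frac{\kappa\mathcal L}{2\pi}\Big(\sum_i(1-r(s_i))+C\Big)\le\Big(\frac{\pi D-\mu}{4\pi}+C\eps\Big)L^2 .
\end{equation}

\emph{Step 3: surjectivity.} On each inner line, take a grid of spacing $\pi/W$ that keeps distance at least $\pi/4W$ from the vertical sides of $Q$. The first pole terms on the grid form a complex orthogonal basis of the functions with spectrum in $[-W,W]$. Let $B$ project onto the span of those inside $Q$. Its real rank is $(1+o(1))\mathcal N$.

The test functions are supported inside $Q$, and most of them are concentrated at frequencies inside $(-W,W)$. Hence $\|(1-B)\mathcal E\|_\HS^2=o(1)\mathcal N$. By Lemma~\ref{lem:tower}(a), it follows that $\E\tr(B-B\mathcal E\mathcal E^*B)\le C\mathcal N/J$. Together with \eqref{eq:HS}, for small $\eta$ this gives
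\[
B\mathbf TX\mathcal E^*B=B-E,\qquad\E\|E\|_\HS^2\le C\mathcal N/J .
\]

The operator $E$ has at most $4\|E\|_\HS^2$ singular values above $1/2$. Therefore $B\mathbf T\mathbf T^*B\ge1/K$ on the range of $B$, except on a spectral subspace $Y$ of dimension at most $4\|E\|_\HS^2$. Apply Theorem~\ref{thm:RI} to $Y^\perp$ in the grid basis. We find at most $\dim Y+C\mathcal N/J$ grid points whose coordinates control the norm on $Y$, with a constant depending only on $J$. The expected number of these points is at most $C\eps L^2$.

Adjoin these points, and all grid points outside $Q$, to $\mathbf T$ as fixed poles with $\rho_\zeta=0$. Then $\mathbf T$, followed by the projection onto the frequencies in $[-W,W]$, has a right inverse of norm at most $K$. By $(*)$ and a Neumann series, $\mathbf T$ itself has a right inverse $\mathbf T^\dagger$ of norm at most $K$.

\emph{Step 4: moving the poles.} It remains to avoid most of the double poles created by the terms $\Theta'$. Let $t>0$ be small, and let $\pi_t$ be the radial retraction of $\C$ onto the closed disc of radius $t$. At a movable pole with increments $(a_\zeta,b_\zeta)$, put $a':=\pi_t(a_\zeta/\rho_\zeta)$ and $b':=\pi_t(b_\zeta/\rho_\zeta)$. Instead of $(\rho_\zeta+a_\zeta)\Theta(x-\zeta)+b_\zeta\Theta'(x-\zeta)/W$, we use
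\begin{equation}\label{eq:move}
\rho_\zeta(1+a')\,\Theta\Big(x-\zeta+\frac{b'}W\Big)+(a_\zeta-\rho_\zeta a')\Theta(x-\zeta)+\frac{b_\zeta-\rho_\zeta b'}W\,\Theta'(x-\zeta).
\end{equation}
This costs one simple pole if $|a_\zeta|,|b_\zeta|\le t|\rho_\zeta|$, and at most three poles otherwise. The difference between the two expressions is
\[
\rho_\zeta\Big(a'b'\,\frac{\Theta'(x-\zeta)}W+(1+a')\sum_{l\ge2}\frac{b'^{\,l}}{l!}\,\frac{\Theta^{(l)}(x-\zeta)}{W^l}\Big).
\]
After multiplication by $W^{-1/2}$ and summation over $\zeta$, this is a $Kt$-Lipschitz map from $\ell^2$ to $\mathcal H$ that vanishes at zero. The same expansion for $\Theta^\pm$ shows that the remainder in \eqref{eq:jump} is $o(1)$-Lipschitz.

Put $\Lambda_Q:=\Lambda'\cap\operatorname{int}(1-\eps)Q$ and let $a\in[-1,1]^{\Lambda_Q}$. Use interpolation to make $\Im(\chi M)=L^{-2}e^\psi a$ on $\Lambda_Q$. This adds jumps of norm $O(e^{Ch^2}/L)$. Let $v$ denote the increments of $u$ and of the pole coefficients. The condition that all jumps vanish reads
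\[
\mathbf Tv+(\mathbf Ku_0+\rho_0)+R_a(v)=0 .
\]
Here $\|R_a(0)\|=o(1)\sqrt{\mathcal L}$, and $R_a$ has Lipschitz constant $Kt+o(1)$. Fix $t=1/K$ sufficiently small. The contraction principle gives a solution $v=-\mathbf T^\dagger(\mathbf Ku_0+\rho_0+R_a(v))$ that depends continuously on $a$. It satisfies
\[
\|v\|\le K\|\mathbf Ku_0+\rho_0\|+o(1)\sqrt{\mathcal L}.
\]
At most $K\kappa\|v\|^2$ movable poles fall into the expensive case of \eqref{eq:move}. By \eqref{eq:approx}, the expected maximum of this number over $a$ is at most $(K\eta+o(1))L^2$. This is below $\eps L^2$ if $\eta$ is small.

The poles stay away from $\partial Q\cup\Lambda_Q$. On this set, $|M|\le O_h(L)e^\psi$. Hence $M_a:=L^2M$ is a solver for large $L$. The expected number of points of $\Lambda\cap Q$ outside $\Lambda_Q$ is at most $C\eps L^2$. Together with \eqref{eq:count}, this proves the proposition.
\end{proof}

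\subsection{Main result: counterexamples on every set of density below four}\label{sec:main}

Let $L_0$ be a large number. A \emph{patch} for $\omega$ on a square $S$ consists of:
\begin{itemize}
\item a function $\Psi\in C^{1,1}$, compactly supported in the interior of $S$, with $|\Delta\Psi|\le\pi D+2$;
\item non-overlapping squares $Q\subset S$ of side at least $L_0$, at distance at least one from $\partial S$;
\item for each $Q$, a sign $\sigma_Q$ and a solver for $(Q,\sigma_Q\Psi,(\Lambda,\chi^{\sigma_Q}))$.
\end{itemize}
Its \emph{cost} is $\frac1{4\pi}\int|\Delta\Psi|$, plus the costs of the solvers, plus the number of points of $\Lambda\cap S$ outside the squares $Q$.

\begin{lemma}\label{lem:patch}
For every $L_0$ there is $R$ such that every square of side $R$ has a patch for $(\Lambda_0,1)$ of cost at most $(D/4+C\eps)R^2$. The constant $C$ does not depend on $L_0$.
\end{lemma}

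\begin{proof}
Put $\nu:=\lceil\eps^{-3}\rceil$. Let $c_L(\omega)$ be the infimum of the costs of those patches on $S=[0,\nu L]^2$ that satisfy $|\Delta\Psi|\le\pi D+1$, divided by $|S|$. This function is bounded and upper semicontinuous.

Let $\Pb$ be ergodic. Let $\mu_+$ and $\mu_-$ be given by Proposition~\ref{prop:block} for $\Pb$ and for its image under $\chi\mapsto\bar\chi$. Divide $S$ into $\nu$ rows of height $L$. Define $g\in C^{1,1}$ by $g(0)=g'(0)=0$ and by the following rule. If $g'\le0$ at the bottom of a row, then $g''=\mu_+$ on that row and the row has sign $+$. Otherwise $g''=-\mu_-$ and the row has sign $-$. Then $|g'|\le CL$ and $|g|\le C\nu L^2$.

Let $\Psi$ be $g(y)$ times a smooth cut-off that equals one on $(1-\eps)S$. The derivatives of the cut-off contribute at most $C/(\eps^2\nu)\le C\eps$ to $\Delta\Psi$. Use the squares of side $L$ that lie in $(1-\eps)S$, with the signs of their rows. Each contributes, in expectation and per unit area, at most
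\[
\frac{\mu_\pm}{4\pi}+\frac{\pi D-\mu_\pm}{4\pi}+C\eps=\frac D4+C\eps .
\]
Thus $\limsup_L\E c_L\le D/4+C\eps$. By ergodic decomposition and Fatou's lemma, this holds for every invariant $\Pb$.

Now let $S_R$ be any squares of side $R\to\infty$. Choose $z\in S_R$, $b\in[0,\sqrt R]$ and $\vartheta\in[0,2\pi]$ uniformly and independently. Translate the configuration $(\Lambda_0,e^{i\vartheta-ibx})$ by $-z$. Along a subsequence, the laws of these configurations converge to an invariant measure. Fix $L\ge L_0$ with $\E c_L\le D/4+C\eps$ for this measure.

By upper semicontinuity, for large $R$ in the subsequence there are $b$, $\vartheta$ and a grid of squares of side $\nu L$ with the following property. The grid squares inside $(1-\eps)S_R$ carry patches for $(\Lambda_0,e^{i\vartheta-ibx})$ of total cost at most $(D/4+C\eps)R^2$.

Let $y_R$ be the height of the centre of $S_R$. Multiply the solver on each $Q$ by $\exp(\sigma_Q(i\vartheta-ib(z-iy_R)))$. Add to $\Psi$ the function $b(y-y_R)$ times a cut-off that equals one on $(1-\eps)S_R$. This changes $\Delta\Psi$ by $O(\eps^{-2}R^{-1/2})$ and gives the required patch for $(\Lambda_0,1)$ on $S_R$. As the squares $S_R$ were arbitrary, the lemma follows.
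\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\Lambda_0\subset\C$ be uniformly discrete and let $\tau>\pi D^+(\Lambda_0)/8$. Then there are entire functions $F\not\sim G$ with $|F|=|G|$ on $\Lambda_0$ and $|F(z)|+|G(z)|=O(e^{\tau|z|^2})$.
\end{theorem}

\begin{proof}
Take $\eps$ small in terms of $\tau$, and $L_0$ large in terms of $\eps$. Tile the plane by squares of side $R$ that carry the patches of Lemma~\ref{lem:patch}. Let $\Psi$ be the sum of their functions. It is bounded. Choose $\varphi_+$ and $\varphi_-$ with
\[
\Delta\varphi_\pm=\max\{\pm\Delta\Psi,0\}+\eps,\qquad\varphi_+-\varphi_-=\Psi .
\]
Let $p_\zeta^\pm$ be the corresponding functions of Theorem~\ref{thm:peak}. In this proof, $K$ depends only on $\eps$ and $\Lambda_0$.

\emph{Gluing the solvers.} Consider a square $Q$ of side $L$ and sign $\sigma$. Let $H_Q$ be holomorphic and zero-free in $Q$, and H\"older continuous up to the boundary, with $|H_Q|=L^{-4}e^{\varphi_{-\sigma}}$ on $\partial Q$. Since $\Delta\varphi_{-\sigma}\ge\eps$, the maximum principle gives
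\begin{equation}\label{eq:gain}
|H_Q|\ge L^{-4}e^{\varphi_{-\sigma}+\eps^3L^2/16}\qquad\text{on }(1-\eps)Q .
\end{equation}
Let $\Lambda_1$ be the union of the sets $\Lambda_Q$. For $a\in[-1,1]^{\Lambda_1}$, let $M_{Q,a}$ be the corresponding solver on $Q$. Put $f_Q^\sigma:=H_QM_{Q,a}$ and $f_Q^{-\sigma}:=H_Q$. By \eqref{eq:solver}, we have $|f_Q^\pm|\le e^{\varphi_\pm}$ on $\partial Q$. Define
\[
A^\pm(z):=\sum_Q\Big(\mathbf 1_Q(z)f_Q^\pm(z)-\frac1{2\pi i}\oint_{\partial Q}\frac{f_Q^\pm(\zeta)\,p_\zeta^\pm(z)}{\zeta-z}\,d\zeta\Big).
\]
Each integral cancels the jump of the term before it. So $A^+$ and $A^-$ are meromorphic, with poles only at the poles of the solvers. At distance at least one from all the contours, the integrals add up to at most $Ke^{\varphi_\pm}$.

At a point of $\Lambda_Q$, the estimates \eqref{eq:solver} and \eqref{eq:gain} therefore show that $A^{-\sigma}\ne0$ and
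\[
e^{-\sigma\Psi}\,\big|A^\sigma/A^{-\sigma}-M_{Q,a}\big|\le KL^8e^{-\eps^3L^2/16}\le\tfrac14 ,
\]
provided that $L_0$ is large. Let $\Phi(a)_\lambda$ be the value of $e^{-\sigma\Psi}\Im(A^\sigma/A^{-\sigma})$ at $\lambda\in\Lambda_Q$. Then $|\Phi(a)_\lambda-a_\lambda|\le3/4$. By the Gaussian decay of $p_\zeta^\pm$, the map $\Phi$ is continuous in the product topology.

Fix $\lambda_*\in\Lambda_1$. The map $a\mapsto a-\Phi(a)+\frac14\delta_{\lambda_*}$ sends $[-1,1]^{\Lambda_1}$ to itself. By the Schauder--Tychonoff theorem, it has a fixed point. For this $a$, the function $\Im(A^+\overline{A^-})$ vanishes on $\Lambda_1\setminus\{\lambda_*\}$ but not at $\lambda_*$. (If $\Lambda_1$ is empty, take instead $A^+=p_0^+$ and $A^-=iA^+$, and omit $\lambda_*$ below.)

\emph{Clearing the poles.} Let $S_0$ be an entire function whose divisor is the sum of the polar divisors of the solvers, the set $\Lambda_0\setminus\Lambda_1$, and $\lambda_*$. Put $u:=\varphi_++\log|S_0|$. On every tile, $\int\Delta\Psi=0$. Hence the measure $\Delta u/2\pi$ gives each tile a mass of at most its cost plus $\eps R^2+1$.

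Let $u_\varrho\ge u$ be the average of $u$ over discs of radius $\varrho\gg R$. Then $0\le\Delta u_\varrho\le2\pi(D/4+C\eps)$. For small $\eps$, there is $\tau'<\tau$ such that the Laplacian of $\tau'|z|^2-u_\varrho$ lies between two positive constants. Theorem~\ref{thm:peak} provides a nonzero entire function $S_1=O(e^{\tau'|z|^2-u_\varrho})$. Since $\Psi$ is bounded, $S:=S_0S_1$ satisfies $|S|e^{\varphi_\pm}=O(e^{\tau'|z|^2})$.

The functions
\[
F:=S(A^++iA^-),\qquad G:=S(A^+-iA^-)
\]
are entire. On the boundaries of the tiles they are $O(e^{\tau'|z|^2})$. By the maximum principle, they are $O(e^{\tau|z|^2})$ everywhere. Both vanish on $\Lambda_0\setminus\Lambda_1$ and at $\lambda_*$. Finally,
\[
|F|^2-|G|^2=4|S|^2\Im(A^+\overline{A^-}).
\]
This vanishes on the rest of $\Lambda_0$, but not identically. So $|F|=|G|$ on $\Lambda_0$ and $F\not\sim G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
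Apply Theorem~\ref{thm:main} to the reflection of $\Lambda$, with $\pi D^+(\Lambda)/8<\tau<\pi/2$. Then $F$ and $G$ lie in the Fock space, and we take $f:=\mathcal B^{-1}F$ and $g:=\mathcal B^{-1}G$.
\end{proof}

\subsection{On the scope of the result}

\begin{remark}
The Gabor transforms of our counterexamples decay like a Gaussian, so $f$ and $g$ are Schwartz functions. For $1<D^-(\Lambda)\le D^+(\Lambda)<4$, where $D^-$ is the lower Beurling density, the dense set of recoverable signals found in \cite{W} therefore never contains the whole Schwartz class.
\end{remark}

\begin{remark}
Theorem~\ref{thm:intro} is a necessary condition, and we do not prove a matching existence theorem for densities just above four. No lower bound on the density alone can be sufficient, since all lattices fail. Our proof uses uniform discreteness, so it does not cover sets with arbitrarily tight clusters, such as those of \cite{GLR}.
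\end{remark}

\end{document}
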